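\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sU}{\mathscr{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Large deviations for TCE rational maps by counting]
{Large deviation principles for Topological Collet-Eckmann rational maps
by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the level-2 large deviation principles of
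Comman and Rivera-Letelier for periodic points, iterated preimages, and
Birkhoff averages of a Topological Collet-Eckmann rational map.
The Julia set is coded by a full shift in such a way that the preimages of
every point are listed with their exact multiplicities.
One conditional entropy inequality then shows that the coding preserves
entropy, and the three principles reduce to a single count of words.
\end{abstract}

\maketitle

\section{Introduction}

Comman and Rivera-Letelier~\cite{CRL11} proved three level-2 large deviation
principles for rational maps satisfying the Topological Collet-Eckmann (TCE)
condition, together with the uniqueness of equilibrium states on which their
argument rests.
The aim of this paper is to prove these results by a more direct method.
We use no transfer operators, conformal measures, separated sets, or convex
duality, and the upper semi-continuity of entropy is a by-product rather than
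an input.
Apart from the equivalence of two standard forms of the TCE condition, we
rely only on textbook complex dynamics and ergodic theory.

We first state the results, and then compare the proof with earlier ones.

\subsection{Equilibrium states}
Throughout, $T$ is a rational map of degree $d\ge2$ and $J$ is its Julia set.
We write $\sM(J)$ for the space of Borel probability measures on~$J$ with the
weak$^*$ topology, and $\sM(J,T)$ for the subset of invariant measures.
The map satisfies the \emph{TCE condition} if the Lyapunov exponents
$\int\log|T'|\,d\mu$, for $\mu\in\sM(J,T)$, are bounded below by a positive
constant.

For $\mu\in\sM(J)$, let $h(\mu)$ be the entropy $h_\mu(T)$ if $\mu$ is
invariant, and $-\infty$ otherwise.
The \emph{pressure} of a continuous function $\varphi:J\to\R$ is
\[
P(T,\varphi)=\sup\Big\{h(\mu)+\int\varphi\,d\mu:\mu\in\sM(J)\Big\},
\]
and an \emph{equilibrium state} is a measure attaining this supremum.

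\begin{theoalph}[\cite{CRL11}]\label{t:equilibrium}
If $T$ satisfies the TCE condition, then each H\"older continuous
$\varphi:J\to\R$ has exactly one equilibrium state~$\mu_\varphi$.
\end{theoalph}

\subsection{Level-2 large deviation principles}
Probability measures $\Lambda_n$ on $\sM(J)$ satisfy a \emph{large deviation
principle} with rate function $I:\sM(J)\to[0,+\infty]$ if $I$ is lower
semi-continuous and
\[
\limsup_{n\to\infty}\frac1n\log\Lambda_n(\sF)\le-\inf_{\sF}I,
\qquad
\liminf_{n\to\infty}\frac1n\log\Lambda_n(\sG)\ge-\inf_{\sG}I
\]
for all closed $\sF$ and all open $\sG$ in $\sM(J)$.
Put
\[
W_n(x)=\frac1n\sum_{k=0}^{n-1}\delta_{T^k(x)},\qquad
S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ T^k,\qquad
\Per_n=\{p\in J:T^n(p)=p\}.
\]

\begin{theoalph}[\cite{CRL11}]\label{t:LDP}
Suppose that $T$ satisfies the TCE condition.
Let $\varphi:J\to\R$ be H\"older continuous, let $x_0\in J$, and define the
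following probability measures on~$\sM(J)$.
\begin{description}
\item[Periodic points]
$\Omega_n$ is the normalization of
$\sum_{p\in\Per_n}e^{S_n\varphi(p)}\delta_{W_n(p)}$.
\item[Iterated preimages]
$\Omega_n(x_0)$ is the normalization of
$\sum_{x\in T^{-n}(x_0)}e^{S_n\varphi(x)}\delta_{W_n(x)}$.
\item[Birkhoff averages]
$\Sigma_n$ is the image of $\mu_\varphi$ under $W_n$.
\end{description}
If $(\Lambda_n)$ is any of these three sequences, then it satisfies a large
deviation principle with rate function
\[
I^\varphi(\mu)=P(T,\varphi)-\int\varphi\,d\mu-h(\mu),
\]
and it converges to $\delta_{\mu_\varphi}$ in the weak$^*$ topology.
Moreover, let $\sU$ be a convex weak$^*$ open set of finite signed measures
on~$J$ that meets $\sM(J,T)$, and put $\sG=\sU\cap\sM(J)$.
Then
\begin{equation}\label{e:convex}
\lim_{n\to\infty}\frac1n\log\Lambda_n(\sG)
=\lim_{n\to\infty}\frac1n\log\Lambda_n(\overline{\sG})
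=-\inf_{\sG}I^\varphi=-\inf_{\overline{\sG}}I^\varphi.
\end{equation}
\end{theoalph}

In~\cite{CRL11} the last assertion is phrased for convex open subsets
of~$\sM(J)$.
We have spelled out the sense in which the proof given there applies.
This is necessary: for convex sets that are only relatively open the
assertion is false, for every $T$ and~$\varphi$ (Remark~\ref{r:convex}).

\subsection{A counting theorem}
Metrize $\sM(J)$ by
\[
\rho(\mu,\mu')=\sup\Big\{\int g\,d\mu-\int g\,d\mu':
g:J\to\R\text{ is $1$-Lipschitz}\Big\}.
\]
The first two cases of Theorem~\ref{t:LDP} are formal consequences of the
following statement, in which no potential appears.

\begin{theoalph}\label{t:count}
Suppose that $T$ satisfies the TCE condition, let $x_0\in J$, and let either
$E_n=\Per_n$ for all~$n$, or $E_n=T^{-n}(x_0)$ for all~$n$.
Then for every $\mu\in\sM(J)$,
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n
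\log\#\{x\in E_n:\rho(W_n(x),\mu)<\varepsilon\}=h(\mu),
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{theoalph}

The proof in~\cite{CRL11} obtains Theorem~\ref{t:equilibrium} from a theorem
of Dobbs~\cite{Dob12}, or from a Ruelle-Perron-Frobenius theorem on~$J$.
It then establishes three formulas for the pressure, and applies a variant of
Kifer's criterion~\cite{Kif90}, which is derived from the semi-continuity of
entropy and an infinite dimensional G\"artner-Ellis theorem.
The same criterion is used for other classes of maps
in~\cite{HLi13,ZLi15,LZ23}.
Li and Shi~\cite{LS24} avoid it for expanding Thurston maps, by developing a
thermodynamic formalism for subsystems.

Our tool is the geometric coding tree of
Przytycki~\cite{Prz85,Prz90}; see also~\cite{PUZ89}, and~\cite{PRS03} for
TCE maps.
The closest earlier work is that of Das, Przytycki, Tiozzo, Urba\'nski and
Zdunik~\cite{DPTUZ21}.
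For coarse expanding systems they show that the tree defines a H\"older
factor of the full shift with no loss of entropy, and they deduce the
uniqueness of equilibrium states and level-1 large deviations.
We follow them in the construction of the coding and in the deduction of
Theorem~\ref{t:equilibrium}.
In~\cite{DPTUZ21}, as in~\cite{Prz85,Dup12}, the preservation of entropy is
proved by estimating the size of the fibers of the coding, which requires
control of the visits of orbits near the critical points.
An estimate of the same kind underlies the pressure formulas
of~\cite{CRL11}.

The simplification comes from one exact property of the coding: prefixing a
letter lists the preimages of a point with their multiplicities.
This replaces the fiber estimates by the inequality~\eqref{e:entropy}, and it
identifies iterated preimages with words.
Periodic points are matched with words by the degree count used
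in~\cite[\S4.2]{CRL11}.
What remains is a count on the full shift.
That count is classical (see~\cite[Chapter~IX]{Ell85}), and we prove it by
the method of types and by Misiurewicz's argument for the variational
principle.

\subsection{Organization}
We collect background in~\S\ref{s:prelim}.
In~\S\ref{s:coding} we construct the coding and prove
Theorem~\ref{t:equilibrium}.
Theorems~\ref{t:count} and~\ref{t:LDP} are proved in~\S\ref{s:LDP}.
For completeness, Appendix~\ref{s:Gibbs} contains a short proof of the
classical theorem on Gibbs measures that we use.

\section{Preliminaries}\label{s:prelim}

From now on $T$ satisfies the TCE condition.
The letter $C$ denotes positive constants that do not depend on~$n$ or on the
words and points involved, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\subsection{TCE maps}\label{ss:TCE}
We refer to~\cite{Mil06} for complex dynamics, and write $\dist$ for the
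spherical metric.
The definition of the TCE condition shows that every cycle in~$J$ is
repelling.
By~\cite[Main Theorem]{PRS03}, the condition is equivalent to
\emph{exponential shrinking of components}: there are $r_0>0$ and
$\theta\in(0,1)$ such that, for all $x\in J$ and $n\ge1$, each component of
$T^{-n}(B(x,r_0))$ has diameter at most~$\theta^n$.
We take $r_0$ small, so that these balls are discs.
Each such component contains a preimage of~$x$, so
\begin{equation}\label{e:near}
\dist(T^n(y),J)<r_0\quad\Longrightarrow\quad\dist(y,J)\le\theta^n.
\end{equation}

No critical point in~$J$ is periodic.
Hence the critical points are null for every measure in $\sM(J,T)$, and an
orbit in~$J$ meets each of them at most once.
In particular the local degrees satisfy
\begin{equation}\label{e:degree}
\deg_{T^n}(y)\le D:=\prod_{c\text{ critical}}\deg_T(c)
\qquad(y\in J,\ n\ge1).
\end{equation}

\subsection{The full shift}
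Let $\sA=\{1,\dots,d\}$, and let $\sigma$ be the shift on the space $X$ of
sequences $\omega=\omega_1\omega_2\cdots$ in~$\sA$.
For a word $w\in\sA^n$ we write $|w|=n$, denote by $[w]$ its cylinder, and
put $w^\infty=www\cdots$.
For a probability measure $\nu$ on~$X$ let
\[
H_k(\nu)=-\sum_{u\in\sA^k}\nu[u]\log\nu[u].
\]
This is continuous in~$\nu$.
If $\nu$ is invariant, then $H_k(\nu)/k$ decreases to $h_\nu(\sigma)$.
See~\cite[Chapter~4]{Wal82} for this and for the properties of conditional
entropy used below.

The following is~\cite[Theorems~1.2 and~1.22]{Bow75}; see also
Appendix~\ref{s:Gibbs}.

\begin{lemm}\label{l:Gibbs}
Let $f:X\to\R$ satisfy $|f(w\omega)-f(w\omega')|\le C\tau^{|w|}$ for some
$\tau\in(0,1)$.
Then exactly one $\nu_f\in\sM(X,\sigma)$ maximizes
$h_\nu(\sigma)+\int f\,d\nu$.
If $P$ is the maximum, then
$\nu_f[w]\asymp\exp(S_nf(w^\infty)-nP)$ for $w\in\sA^n$.
\end{lemm}

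\subsection{Large deviations}
The balls $B(\mu,\varepsilon)$ of the metric $\rho$ are convex, and
\begin{equation}\label{e:rho}
\rho(W_n(x),W_n(y))\le\frac1n\sum_{k=0}^{n-1}\dist(T^k(x),T^k(y)).
\end{equation}
We say that a sequence $(\Lambda_n)$ of finite measures on $\sM(J)$ has
\emph{exponent} $s:\sM(J)\to[-\infty,+\infty)$ if for every~$\mu$,
\[
\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac1n
\log\Lambda_n(B(\mu,\varepsilon))
=\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n
\log\Lambda_n(B(\mu,\varepsilon))=s(\mu).
\]
Two sequences $(\Lambda_n)$ and $(\Lambda_n')$ are \emph{comparable} if
\[
\Lambda_n(B(\mu,\varepsilon))\le C\Lambda_n'(B(\mu,\varepsilon+C/n))
\]
for all $\mu$, all $\varepsilon>0$ and all large~$n$, and likewise with the
sequences exchanged.
Clearly, comparable sequences have the same exponent.
The next lemma is standard; compare~\cite[Theorem~4.1.11]{DZ98}.

\begin{lemm}\label{l:exponent}
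Suppose that $(\Lambda_n)$ has exponent $s\not\equiv-\infty$.
\begin{enumerate}
\item[1.] For continuous $\varphi:J\to\R$, the measures
$\exp(n\int\varphi\,d\mu)\,d\Lambda_n(\mu)$ have exponent
$\mu\mapsto s(\mu)+\int\varphi\,d\mu$.
\item[2.] The function $s$ is upper semi-continuous, and the normalizations
of the $\Lambda_n$ satisfy a large deviation principle with rate function
$\max s-s$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part~1 follows from the continuity of $\mu\mapsto\int\varphi\,d\mu$.
For part~2, note that if $s(\mu)<a$, then $\mu$ has an open ball $B$ with
$\limsup\frac1n\log\Lambda_n(B)<a$.
Thus $s<a$ on~$B$, which proves the semi-continuity.
Covering a closed set $\sF$ by finitely many such balls gives
$\limsup\frac1n\log\Lambda_n(\sF)\le\sup_{\sF}s$.
An open set $\sG$ contains a ball around each of its points, so
$\liminf\frac1n\log\Lambda_n(\sG)\ge\sup_{\sG}s$.
Applied to the whole space, the two bounds give
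$\frac1n\log\Lambda_n(\sM(J))\to\max s$, and the assertion follows.
\end{proof}

\section{The coding and the proof of Theorem~\ref{t:equilibrium}}
\label{s:coding}

We construct the coding in~\S\ref{ss:coding}, and show
in~\S\ref{ss:entropy} that it preserves entropy.

\subsection{The coding}\label{ss:coding}

\begin{prop}\label{p:coding}
There is a surjection $\pi:X\to J$ with the following properties, for all
$n\ge1$ and $\omega,\omega'\in X$.
\begin{enumerate}
\item[1.] $\dist(\pi(w\omega),\pi(w\omega'))\le C\theta^n$ for every
$w\in\sA^n$.
\item[2.] The family $(\pi(w\omega))_{w\in\sA^n}$ lists the points
$y\in T^{-n}(\pi(\omega))$, each exactly $\deg_{T^n}(y)$ times.
In particular $T\circ\pi=\pi\circ\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
\partn{1}
Let $K$ be the compact set $\{y:\dist(y,J)\ge r_0\}$.
By~\eqref{e:near}, every orbit in the Fatou set eventually stays in~$K$.
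As $K$ meets only finitely many Fatou components, every component is
eventually periodic.
There are no parabolic basins or rotation domains, because these contain
orbits that lie outside $K$ infinitely often.
By the classification of periodic components~\cite[\S16]{Mil06}, the iterates
of $T$ therefore approach the finite set $A$ of attracting periodic points,
uniformly on~$K$.

\partn{2}
Let $Z$ be the union of $A$ and the forward orbits of the critical points.
It is countable and forward invariant, and its complement in the sphere is
path connected.
Choose $z\in J\setminus Z$.
Its preimages $z_1,\dots,z_d$ are distinct and lie outside~$Z$, so we can
join $z$ to each $z_i$ by a path $\gamma_i$ avoiding~$Z$.

Put $z_\emptyset=z$.
Given $z_w\in T^{-n}(z)$, where $n=|w|$, let $z_{wi}$ be the endpoint of the
lift of $\gamma_i$ by $T^n$ that starts at~$z_w$.
Lifting $\gamma_i$ defines a bijection $T^{-n}(z)\to T^{-n}(z_i)$.
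So, by induction and the uniqueness of lifts, $w\mapsto z_w$ is a bijection
$\sA^n\to T^{-n}(z)$, and $T(z_{iw})=z_w$.

\partn{3}
By step~1 there is $N$ such that $T^N(K)$ is disjoint from all
the~$\gamma_i$.
The finitely many lifts of these paths by $T^N$ then avoid~$K$.
So there is $L$ such that each of these lifts can be cut into at most $L$
subpaths, each contained in a ball of radius $r_0$ centered in~$J$.
By exponential shrinking, every lift of $\gamma_i$ by $T^n$, $n>N$, has
diameter at most $L\theta^{n-N}$.
Thus $\dist(z_w,z_{wi})\le C\theta^{|w|}$, so the limit
\[
\pi(\omega)=\lim_{k\to\infty}z_{\omega_1\cdots\omega_k}\in J
\]
exists and satisfies property~1.

For every word $v$, the $d^n$ distinct points $z_{wv}$, $w\in\sA^n$, are all
the solutions of $T^n(y)=z_v$.
Take $v=\omega_1\cdots\omega_k$ and let $k\to\infty$.
The solutions, counted with multiplicity, depend continuously on the
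right-hand side, so we obtain property~2.
Finally, $\pi(X)$ is compact and contains the backward orbit of a point
of~$J$, which is dense in~$J$.
Hence $\pi(X)=J$.
\end{proof}

\subsection{Entropy and equilibrium states}\label{ss:entropy}

\begin{prop}\label{p:entropy}
The map $\pi_*:\sM(X,\sigma)\to\sM(J,T)$ is onto, and
$h(\pi_*\nu)=h_\nu(\sigma)$ for every $\nu\in\sM(X,\sigma)$.
\end{prop}

\begin{proof}
Since $\pi$ is a continuous surjection of compact metric spaces, each
$\mu\in\sM(J,T)$ is the image of a probability measure $\nu_0$ on~$X$.
Any accumulation point of $\frac1n\sum_{k<n}\sigma^k_*\nu_0$ is an invariant
measure with image~$\mu$.

Now let $\nu$ be invariant and $\mu=\pi_*\nu$.
Passing to a factor gives $h_\mu(T)\le h_\nu(\sigma)$.
As $T$ is locally of the form $\zeta\mapsto\zeta^m$, there is a finite Borel
partition $\xi$ of~$J$ such that $T$ is injective on each element.
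Suppose that $\pi(\omega)$ is not critical, which holds $\nu$-almost surely.
Then $\omega_1$ is the only letter $i$ for which $\pi(i\,\sigma\omega)$ lies
in the same element of $\xi$ as~$\pi(\omega)$.
Indeed, for such an $i$ the two points have the same image, so they coincide;
and a non-critical preimage is listed only once in
Proposition~\ref{p:coding}.

Let $\alpha$ be the partition of $X$ by the first letter, $\sB$ the Borel
$\sigma$-algebra of~$X$, and $\eta=\pi^{-1}\xi$.
We have shown that, up to null sets, $\alpha$ is measurable with respect to
$\eta\vee\sigma^{-1}\sB$.
Therefore
\begin{equation}\label{e:entropy}
h_\nu(\sigma)=H_\nu(\alpha\mid\sigma^{-1}\sB)
\le H_\nu(\eta\mid\sigma^{-1}\sB)
\le H_\nu\Big(\eta\Bigm|\bigvee_{k\ge1}\sigma^{-k}\eta\Big).
\end{equation}
The last term is $h_\mu(T,\xi)$, which is at most $h_\mu(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equilibrium}]
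By Proposition~\ref{p:coding}, Lemma~\ref{l:Gibbs} applies to
$f=\varphi\circ\pi$.
By Proposition~\ref{p:entropy}, the surjection $\pi_*$ carries
$h_\nu(\sigma)+\int f\,d\nu$ to $h(\mu)+\int\varphi\,d\mu$.
So the two functions have the same maximum $P(T,\varphi)$, and
$\mu_\varphi=\pi_*\nu_f$ is the only equilibrium state.
\end{proof}

\section{Large deviation principles}\label{s:LDP}

We count words in~\S\ref{ss:words}, compare them with preimages and periodic
points in~\S\ref{ss:compare}, and conclude in~\S\ref{ss:conclusion}.
For $w\in\sA^n$ put
\[
p_w=\pi(w^\infty),\qquad
\nu_w=\frac1n\sum_{k=0}^{n-1}\delta_{\sigma^k(w^\infty)},
\]
so that $W_n(p_w)=\pi_*\nu_w$.
The sequences $\sigma^k(w\omega)$ and $\sigma^k(w^\infty)$ share their first
$n-k$ letters, so Proposition~\ref{p:coding} and~\eqref{e:rho} give
\begin{equation}\label{e:shadow}
\rho\big(W_n(\pi(w\omega)),W_n(p_w)\big)\le C/n
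\qquad(w\in\sA^n,\ \omega\in X).
\end{equation}

\subsection{Counting words}\label{ss:words}

\begin{lemm}\label{l:words}
The measures $N_n=\sum_{w\in\sA^n}\delta_{W_n(p_w)}$ have exponent~$h$.
\end{lemm}

\begin{proof}
Fix $\mu\in\sM(J)$.

\partn{1}
Let $a=\lim_{\varepsilon\to0}\limsup_n\frac1n\log N_n(B(\mu,\varepsilon))$.
To prove $a\le h(\mu)$ we may assume $a>-\infty$.
Choose $n_j\to\infty$ such that the sets
\[
F_j=\{w\in\sA^{n_j}:\pi_*\nu_w\in B(\mu,1/j)\}
\]
satisfy $\frac1{n_j}\log\#F_j\ge a-1/j$.
The shift permutes the points $w^\infty$, $w\in F_j$.
So the uniform probability measure $\nu_j$ on these points is invariant, and
is the average of the $\nu_w$, $w\in F_j$.
By convexity, $\pi_*\nu_j\in B(\mu,1/j)$.
Along a subsequence, $\nu_j$ converges to an invariant measure $\nu$ with
$\pi_*\nu=\mu$.
For $n_j\ge k$ we have
\[
\frac1{n_j}\log\#F_j=\frac1{n_j}H_{n_j}(\nu_j)\le\frac1kH_k(\nu_j).
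\]
Letting $j\to\infty$ and then $k\to\infty$ gives $a\le h_\nu(\sigma)$, which
equals $h(\mu)$ by Proposition~\ref{p:entropy}.

\partn{2}
For the lower bound we may assume that $\mu$ is invariant, and write
$\mu=\pi_*\nu$ with $\nu$ invariant.
Given $\varepsilon>0$, choose $\ell\ge1$ and $\delta\in(0,1)$ such that
$\pi_*\nu'\in B(\mu,\varepsilon)$ whenever $|\nu'[v]-\nu[v]|<\delta$ for all
$v\in\sA^\ell$.
Fix $k>\ell/\delta$, and for large $n$ put $q=\lfloor n/k\rfloor$.
Take $\lfloor q\nu[u]\rfloor$ copies of each block $u\in\sA^k$, concatenate
them in any order, and append $O(1)$ letters~$1$ to obtain a word $w$ of
length~$n$.
The number of words so obtained is a multinomial coefficient.
By Stirling's formula it is
\[
\exp(qH_k(\nu)+o(n))\ge\exp(nh(\mu)-o(n)).
\]
By the invariance of $\nu$, a word $v\in\sA^\ell$ occurs
$(k-\ell+1)q\nu[v]+O(1)$ times inside the blocks of~$w$.
At most $(\ell-1)q+O(1)$ of the $n$ starting positions remain, so
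\[
|\nu_w[v]-\nu[v]|\le(\ell-1)/k+O(1/n)<\delta
\]
for large~$n$.
Hence $\liminf\frac1n\log N_n(B(\mu,\varepsilon))\ge h(\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:count}}\label{ss:compare}
We must show that the measures $\sum_{x\in E_n}\delta_{W_n(x)}$ have
exponent~$h$.
By Lemma~\ref{l:words}, it is enough to show that they are comparable
to~$N_n$.
This will follow once we have, for large~$n$, maps $\sA^n\to E_n$ and
$E_n\to\sA^n$ that are at most $C$-to-one and under which corresponding $w$
and $x$ satisfy
\begin{equation}\label{e:close}
\rho(W_n(x),W_n(p_w))\le C/n.
\end{equation}

\partn{Iterated preimages}
Choose $\omega$ with $\pi(\omega)=x_0$.
By Proposition~\ref{p:coding} and~\eqref{e:degree}, the map
$w\mapsto\pi(w\omega)$ sends $\sA^n$ onto $T^{-n}(x_0)$ and is at most
$D$-to-one.
This map and any right inverse satisfy~\eqref{e:close}, by~\eqref{e:shadow}.

\partn{Periodic points}
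Let $\theta^n<r_0/2$.
Given $\omega\in X$, put $B=B(\pi(\omega),r_0)$ and
$B_\omega=B(\pi(\omega),r_0/2)$.
Let $V$ be a component of $T^{-n}(B)$ that meets $B_\omega$, so that
$\overline V\subset B$.
In a M\"obius coordinate in which $B$ is the unit disc and $\pi(\omega)=0$,
we have $|y|<1=|T^n(y)|$ on~$\partial V$.
By Rouch\'e's theorem, the equations $T^n(y)=y$ and $T^n(y)=0$ have equally
many solutions in~$V$, counted with multiplicity.
A solution of the first lies in~$J$, by~\eqref{e:near} applied to the
multiples of~$n$; so it is repelling, and hence simple.
Proposition~\ref{p:coding} now gives
\[
\#(\Per_n\cap V)=\#\{w\in\sA^n:\pi(w\omega)\in V\}.
\]
Pair off these two sets, for every such~$V$.
In this way each point of $\Per_n\cap B_\omega$ gets a partner, and so does
each word with $\pi(w\omega)\in B_\omega$.
If $x$ and $w$ are partners and $0\le k<n$, then $T^k(x)$ and
$T^k(\pi(w\omega))$ lie in one component of $T^{-(n-k)}(B)$, so they are
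within $\theta^{n-k}$ of each other.
Thus~\eqref{e:rho} and~\eqref{e:shadow} give~\eqref{e:close}.

Finitely many of the balls $B_\omega$ cover~$J$.
Sending each point of $\Per_n$ to its partner for one of these balls gives
the required map $\Per_n\to\sA^n$.

For the other direction, fix $\omega$ and choose $m$ with
$\pi([\omega_1\cdots\omega_m])\subset B_\omega$.
Given $w\in\sA^n$ with $n\ge m$, replace its first $m$ letters by
$\omega_1\cdots\omega_m$.
The resulting word $w'$ has a partner in $\Per_n$, and we send $w$ to that
partner.
This map is at most $d^m$-to-one.
It satisfies~\eqref{e:close}, by~\eqref{e:rho} and~\eqref{e:shadow}, because
the orbits of $\pi(w\omega)$ and $\pi(w'\omega)$ coincide from time $m$ on.
\qed

\subsection{Proof of Theorem~\ref{t:LDP}}\label{ss:conclusion}
Put $s(\mu)=h(\mu)+\int\varphi\,d\mu$, so that $\sup s=P(T,\varphi)$ and
$I^\varphi=\sup s-s$.
Note that $S_n\varphi(x)=n\int\varphi\,dW_n(x)$.
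By Theorem~\ref{t:count} and part~1 of Lemma~\ref{l:exponent}, the sums
defining $\Omega_n$ and $\Omega_n(x_0)$ have exponent~$s$.

For Birkhoff averages, recall that $\mu_\varphi=\pi_*\nu_f$ with
$f=\varphi\circ\pi$.
So $\Sigma_n$ is the image of $\nu_f$ under $W_n\circ\pi$.
By~\eqref{e:shadow}, this map sends each cylinder $[w]$, $w\in\sA^n$, to
within $C/n$ of $W_n(p_w)$.
By Lemma~\ref{l:Gibbs},
$\nu_f[w]\asymp\exp(S_n\varphi(p_w)-nP(T,\varphi))$.
Hence the measures $e^{nP(T,\varphi)}\Sigma_n$ are comparable to
$\exp(n\int\varphi\,d\mu)\,dN_n(\mu)$, and they too have exponent~$s$.
Part~2 of Lemma~\ref{l:exponent} now gives all three large deviation
principles.

The function $I^\varphi$ is lower semi-continuous, and by
Theorem~\ref{t:equilibrium} it vanishes only at~$\mu_\varphi$.
Its infimum on a closed set $\sF$ that omits $\mu_\varphi$ is therefore
positive, so $\Lambda_n(\sF)\to0$.
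This proves that $\Lambda_n\to\delta_{\mu_\varphi}$.

Finally, let $\mu'\in\sG$ be invariant.
If $\mu\in\overline\sG$ is invariant and $0<t<1$, then
$\mu_t=(1-t)\mu+t\mu'$ lies in $\sG$, since $\sU$ is open and convex in a
topological vector space.
As $I^\varphi$ is finite and affine on $\sM(J,T)$, we have
$I^\varphi(\mu_t)\to I^\varphi(\mu)$ as $t\to0$.
Hence $\inf_\sG I^\varphi=\inf_{\overline\sG}I^\varphi$,
and~\eqref{e:convex} follows from the lower bound for $\sG$ and the upper
bound for~$\overline\sG$.
\qed

\begin{rema}\label{r:convex}
The last equality in~\eqref{e:convex} can fail for a convex, relatively open
subset of $\sM(J)$ that contains an invariant measure.
To see this, take a dense sequence $(y_k)_{k\ge1}$ of non-periodic points
of~$J$.
Let $O_k\subset J$ be an open neighborhood of $y_k$ so small that the sets
$T^{-j}(O_k)$, $0\le j<2^{k+2}$, are pairwise disjoint.
Then $O=\bigcup_kO_k$ is open and dense in~$J$, and $\mu(O)\le1/4$ for every
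invariant~$\mu$.
As $J$ contains infinitely many cycles, one of them has an open neighborhood
$V\subset J$ with $\mu_\varphi(\overline V)<1/4$.
The set
\[
\sG=\{\mu\in\sM(J):\mu(O\cup V)>1/2\}
\]
is convex and relatively open, and it contains the invariant measure on that
cycle.
It is dense in $\sM(J)$, so $\inf_{\overline\sG}I^\varphi=0$.
But its invariant measures lie in the closed set
$\{\mu:\mu(\overline V)\ge1/4\}$, which omits~$\mu_\varphi$.
So $\inf_\sG I^\varphi>0$.
\end{rema}

\appendix

\section{Gibbs measures on the full shift}\label{s:Gibbs}

We recall a standard proof of Lemma~\ref{l:Gibbs}: Bowen's construction from
periodic orbits, followed by the relative entropy argument of statistical
mechanics.

For $w\in\sA^n$ put $a(w)=\exp S_nf(w^\infty)$, and let
$Z_n=\sum_{w\in\sA^n}a(w)$.
By hypothesis $S_nf=\log a(w)+O(1)$ on~$[w]$.
So $a(uv)\asymp a(u)a(v)$ and $Z_{m+n}\asymp Z_mZ_n$, whence
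$Z_n\asymp e^{nP}$ for some $P\in\R$.
The measures $Z_n^{-1}\sum_{w\in\sA^n}a(w)\delta_{w^\infty}$ are invariant.
For $|u|<n$ they give $[u]$ a mass $\asymp a(u)Z_{n-|u|}/Z_n$.
Any accumulation point $\nu$ is thus invariant, with
$\nu[u]\asymp a(u)e^{-|u|P}$.

It follows that $\nu([u]\cap\sigma^{-|u|}E)\ge C^{-1}\nu[u]\nu(E)$ for all
cylinders~$E$, and hence for all Borel sets~$E$.
If $\sigma^{-1}E=E$, this gives $\nu(F\cap E)\ge C^{-1}\nu(F)\nu(E)$ for all
cylinders~$F$, and hence for $F=X\setminus E$.
So $\nu$ is ergodic.

For every invariant $\nu'$, Jensen's inequality and the estimate for
$\nu[w]$ give
\[
0\le D_n:=\sum_{w\in\sA^n}\nu'[w]\log\frac{\nu'[w]}{\nu[w]}
=nP-H_n(\nu')-n\int f\,d\nu'+O(1).
\]
Dividing by $n$, we get $h_{\nu'}(\sigma)+\int f\,d\nu'\le P$, with equality
for $\nu'=\nu$.
If equality holds for $\nu'$, then $D_n$ is bounded, since
$H_n(\nu')\ge nh_{\nu'}(\sigma)$.
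The $\nu$-martingale
$g_n(\omega)=\nu'[\omega_1\cdots\omega_n]/\nu[\omega_1\cdots\omega_n]$
satisfies $\int g_n\log g_n\,d\nu=D_n$, so it is uniformly integrable.
Thus $\nu'\ll\nu$, and $\nu'=\nu$ by ergodicity.
\qed

\end{document}
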